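\documentclass[11pt]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\length}{\mathrm{length}}
\newcommand{\cell}{\mathrm{cell}}

\begin{document}

\title{A simple quasi-polynomial time approximation scheme for Euclidean
capacitated vehicle routing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Capacitated vehicle routing asks for the shortest way to serve $n$ customers
from a depot when one trip can serve at most $k$ of them. Das and Mathieu proved
that in the Euclidean plane the problem has an approximation scheme with running
time $n^{\log^{O(1/\epsilon)}n}$, for every $k$. We give a short, self-contained
proof of their theorem. A knapsack-style dynamic program finds tours that respect
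the capacity on average, and exchanging the tails of similar tours makes each of
them respect it.
\end{abstract}

\section{Introduction}

Vehicle routing goes back to the truck dispatching problem of Dantzig and
Ramser~\cite{dr59}. It adds one constraint to the traveling salesman problem
(TSP), a limit on the load of the vehicle, and this constraint has made its
approximation schemes considerably more involved than those for TSP. This paper
shows that in quasi-polynomial time the constraint can be handled by one exchange
argument.

\smallskip\noindent
{\bf The capacitated vehicle routing problem.}
An instance of CVRP consists of $n$ customers and a depot $o$ in the Euclidean
plane, and an integer $k\ge1$. A \emph{tour} leaves $o$, visits one or more
customers, and returns to $o$. Its \emph{load} is its number of customers. A
\emph{feasible solution} is a set of tours, each of load at most $k$, that
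together visit every customer. We write $\opt$ for the least total length of a
feasible solution. By the triangle inequality we may require that each customer
is visited exactly once.

\smallskip\noindent
{\bf Previous work.}
Polynomial time approximation schemes (PTAS) for restricted ranges of $k$ were
given by Haimovich and Rinnooy Kan~\cite{hr85}, Asano et al.~\cite{aktt} and
Adamaszek et al.~\cite{acl}. The first quasi-polynomial scheme for all $k$ is due
to Das and Mathieu~\cite{dm}. Jayaprakash and Salavatipour~\cite{js} reduced the
running time to $n^{\mathrm{poly}(\log n/\epsilon)}$. Sitters~\cite{sitters} gave
a scheme with running time $n^{f(\epsilon)\log n}$ and refined it to
$n^{f(\epsilon)\log\log n}$. Very recently Friggstad et al.~\cite{fgmrs}
announced a PTAS for all $k$. We have not had access to the text of that
preprint, so the comparisons below concern \cite{dm,js,sitters} only.

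\smallskip\noindent
{\bf Our result.}
We reprove the theorem of Das and Mathieu in full. The contribution is the
simplicity of the proof; the later schemes above are faster.

\begin{theorem}\label{thm:main}(Main Theorem)
For every $0<\epsilon\le1/2$ and every instance of CVRP in the plane,
Algorithm~\ref{alg:main} returns a feasible solution of expected length at most
$(1+30\epsilon)\opt$ in time $n^{\log^{O(1/\epsilon)}n}$. A deterministic version
achieves the same bounds.
\end{theorem}

For fixed $\epsilon$ the running time is in fact $n^{O(\log^7n)}$.

\smallskip\noindent
{\bf Where previous proofs become complicated.}
A dynamic program (DP) cannot afford to know the load of every piece of every
tour. Das and Mathieu round the loads at each level of Arora's
dissection~\cite{arora}. They then drop randomly chosen customers, serve them by
a second algorithm, and bound its cost through a penalized objective and a
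spanning tree relaxation. Jayaprakash and Salavatipour regroup the pieces level
by level, and serve the customers left over by randomly sampled extra tours.

Closest to this paper is the proof of Sitters, and we use its key idea: classify
the tours by their rough course, and remember only the \emph{total} load of each
class. Even for the simpler of his two schemes, he first reduces to instances in
which all customers are at comparable distances from the depot, and reroutes the
tours through anchor points on a random grid. He then runs a portal-based DP in
each grid square, and assembles feasible tours by rounding loads, solving a
linear program and completing its solution greedily.

\smallskip\noindent
{\bf Overview of our approach.}
We describe the course of a tour by an \emph{itinerary}: a sequence of at most
$1/\epsilon$ discs, of radius about $\epsilon$ times the length of the tour, in
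which it serves its customers. Suppose that two tours have the same itinerary,
and that one is overloaded and the other underloaded. Walk along both side by
side, and consider exchanging their tails at the current position. The resulting
load changes by at most one per step, so some exchange produces a tour of load
\emph{exactly} $k$. It costs only two disc diameters. Hence it suffices to respect
the capacity on average within each itinerary.

Averages are easy to enforce. Our DP inserts the customers one at a time, in the
order of a randomly shifted quadtree. It remembers how many customers each
itinerary has, and roughly where the unfinished paths end. Among partial
solutions that look alike it keeps the shortest.

The optimal solution is never modified, no load is rounded, and no customer is
dropped. We need no portals, patching lemma or linear program, and we do not
treat few and many tours separately. No outside theorem is used.

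Section~\ref{sec:alg} states the algorithm and derives Theorem~\ref{thm:main}
from three statements, which are proved in Sections~\ref{sec:dp},
\ref{sec:structure} and~\ref{sec:balance}. Section~\ref{sec:derand} removes the
randomness.

\smallskip\noindent
{\bf Related work.}
The randomly shifted dissection and the calculation in Lemma~\ref{lem:shift} are
Arora's~\cite{arora}. Recording positions on a grid inside each square, instead
of on its boundary, resembles Talwar's use of nets~\cite{talwar}. Ordering points
along a shifted quadtree is a standard tool; see Chan, Har-Peled and
Jones~\cite{chj}. Keeping one partial solution per rounded state goes back to the
knapsack scheme of Ibarra and Kim~\cite{ik}. The exchange of tails is known in
local search as the 2-opt* move of Potvin and Rousseau~\cite{pr}.

\section{The Algorithm}\label{sec:alg}

Algorithm~\ref{alg:main} computes a list of \emph{relaxed} solutions, which may
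contain overloaded tours, and then makes each of them feasible.

\begin{algorithm}[htbp]
\caption{Approximation scheme for CVRP}\label{alg:main}
Input: the customers, the depot, the capacity $k$, and $\epsilon$.
\begin{algorithmic}[1]
\STATE Scale the instance, draw a random dissection and order the customers
(Section~\ref{sec:pre}).
\STATE Compute a list of relaxed solutions by the DP of Section~\ref{sec:dp}.
\STATE Make every solution on the list feasible by exchanging tails
(Theorem~\ref{thm:balance}).
\end{algorithmic}
Output: the shortest feasible solution obtained.
\end{algorithm}

\subsection{Preprocessing}\label{sec:pre}

\noindent
{\bf Scaling.}
By decreasing $\epsilon$ we assume that $s=1/\epsilon\ge2$ is an integer.
Logarithms are to base 2. We assume $s\le\log n$, since otherwise exhaustive
search takes time $n^{O(n)}\le n^{O(2^s)}$, which is within the claimed bound.
Put the depot at the origin. Unless all customers are at the depot, which is a
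trivial case, we can scale so that the largest absolute value of a coordinate is
$ns$. Some tour must reach the farthest customer, and serving every customer
separately is feasible. So $2ns\le\opt\le2\sqrt2\,n^2s$, and
\begin{equation}\label{eq:scale}
n\le\tfrac{\epsilon}{2}\opt,\qquad \opt\le3n^2s .
\end{equation}

\smallskip\noindent
{\bf Randomized dissection.}
Let $L=2^h$ be the smallest power of two greater than $4ns$, so that
$h=O(\log n)$. Draw a \emph{shift} $\sigma$ uniformly from $\{0,\dots,L/2-1\}$.
The square $[-ns-\sigma,\,L-ns-\sigma)^2$ contains all customers. Split it into
four equal half-open squares, split each of these, and so on indefinitely. From
now on \emph{square} means a square of this dissection. Any two squares are
nested or disjoint.

For customers $p,q$, let $\lambda(p,q)\in\{1,2,4,\dots,L\}$ be the side of the
smallest square of side at least $1$ that contains both.

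\begin{lemma}\label{lem:shift}
For any customers $p,q$ we have $E[\lambda(p,q)]\le3h\,(|p-q|+1)$.
\end{lemma}

\noindent
{\bf Order and cells.}
Number the customers $p_1,\dots,p_n$ by a depth-first traversal of the dissection
down to side $1$, breaking ties arbitrarily. Then the customers in any square of
side at least $1$ are consecutive. Let $m$ be the smallest power of two with
$m\ge hs$. For $q\in\{p_1,\dots,p_t\}$, the \emph{cell of $q$ at time $t$} is
\[
\cell_t(q)=\text{the square of side }\lambda(q,p_t)/m\text{ that contains }q .
\]
There are few cells at any time, and customers that share a cell continue to
share one.

\begin{lemma}\label{lem:cells}
(i) For each $t$, the map $\cell_t$ takes at most $(h+1)m^2$ values.

(ii) If $\cell_{t-1}(q)=\cell_{t-1}(q')$, then $\cell_t(q)=\cell_t(q')$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{sec:tools}.

\subsection{The Structure Theorem}

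\begin{definition}(Itinerary)
An \emph{itinerary} $\tau=(u;z_1,\dots,z_r)$ consists of a \emph{scale}
$u\in\{1,2,4,\dots\}$ with $u\le6n^2$, and integer points
$z_1,\dots,z_r\in\{-s,\dots,s\}^2$ with $1\le r\le s$. Its \emph{$i$-th disc} is
the closed disc with center $uz_i$ and radius $2u$.
\end{definition}

There are $s^{O(s)}\log n$ itineraries, and they do not depend on the shift.

\begin{definition}\label{def:segment}(Segment and labelled tour)
A \emph{segment} with itinerary $\tau=(u;z_1,\dots,z_r)$ is a directed path
through one or more distinct customers, possibly preceded by a copy of the depot
and possibly followed by another. Each vertex has a \emph{label} $(\tau,i)$,
subject to the following rules.
\begin{enumerate}
\item A customer with label $(\tau,i)$ has $1\le i\le r$ and lies in the $i$-th
disc of $\tau$.
\item A depot at the start has $i=0$, and a depot at the end has $i=r+1$.
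\item Along each edge, $i$ stays the same or increases by one.
\end{enumerate}
A \emph{labelled tour} is a segment with a depot at both ends.
\end{definition}

Thus the customers of a labelled tour form $r$ consecutive nonempty \emph{runs},
and the $i$-th run lies in the $i$-th disc.

\begin{definition}(Relaxed solution)
A \emph{relaxed solution} is a set $S$ of labelled tours that visit each customer
exactly once, such that for every itinerary in use, the tours with that itinerary
have average load at most $k$. We write $U(S)$ for the sum, over the tours of
$S$, of the scale of the tour's itinerary.
\end{definition}

\begin{theorem}\label{thm:structure}(Structure Theorem)
The tours of an optimal solution can be labelled to form a relaxed solution $S^*$
with $U(S^*)\le3\epsilon\opt$.
\end{theorem}

\subsection{Restoring the capacity constraint}

In the other direction, $U(S)$ controls the price of making $S$ feasible.

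\begin{theorem}\label{thm:balance}
Any relaxed solution $S$ can be turned in polynomial time into a feasible
solution of length at most $\length(S)+8U(S)$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}

The last ingredient is the guarantee of the DP.

\begin{lemma}\label{lem:dp}(Dynamic Program)
For any shift, the DP runs in time $n^{s^{O(s)}\log^7n}$ and returns a list of
relaxed solutions. For every relaxed solution $S^*$, the list contains some $S$
with $U(S)=U(S^*)$ and
\[
\length(S)\le\length(S^*)+\frac{\sqrt2}{m}\sum_{pq}\lambda(p,q),
\]
where the sum is over the edges of $S^*$ that join two customers.
\end{lemma}

Fix $S^*$ as in Theorem~\ref{thm:structure}, independently of the shift, and let
$S$ be given by Lemma~\ref{lem:dp}. The sum ranges over at most $n$ edges, of
total length at most $\opt$. By Lemma~\ref{lem:shift}, the inequality
$h/m\le\epsilon$ and (\ref{eq:scale}),
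\[
E[\length(S)]\le\opt+3\sqrt2\,\epsilon\,(\opt+n)\le(1+6\epsilon)\opt .
\]
By Theorem~\ref{thm:balance}, making $S$ feasible adds at most
$8U(S^*)\le24\epsilon\opt$. So the output has expected length at most
$(1+30\epsilon)\opt$. The running time is $n^{s^{O(s)}\log^7n}$, which is at most
$n^{\log^{O(1/\epsilon)}n}$ because $s\le\log n$. The deterministic version is
in Section~\ref{sec:derand}.\qed

\section{The Dynamic Program}\label{sec:dp}

We describe the DP and prove Lemma~\ref{lem:dp}.

\smallskip\noindent
{\bf The DP table.}
A \emph{partial solution at time $t$} is a set of segments that contain each of
$p_1,\dots,p_t$ exactly once, and no other customer. The \emph{profile} of a
segment at time $t$ records, for its first vertex and for its last vertex, the
label of that vertex and, if it is a customer, its cell at time $t$. The
\emph{configuration} of a partial solution records
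\begin{enumerate}
\item for each profile, the number of segments with that profile;
\item for each itinerary, the total number of customers on segments with that
itinerary.
\end{enumerate}
The table $\mathcal T_t$ holds partial solutions at time $t$, at most one per
configuration.

\smallskip\noindent
{\bf Computing the table entries.}
An \emph{extension} of a partial solution at time $t-1$ is formed as follows.
Give $p_t$ a label. Attach in front of $p_t$ either nothing, or a new copy of the
depot, or one of the segments. Attach behind $p_t$ either nothing, or a new copy
of the depot, or another of the segments. The resulting path must be a segment in
the sense of Definition~\ref{def:segment}. All other segments stay as they are.

The table $\mathcal T_0$ holds only the empty partial solution. For
$t=1,\dots,n$, generate all extensions of all members of $\mathcal T_{t-1}$, and
put into $\mathcal T_t$ a shortest one for each configuration that occurs.
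Finally, return the members of $\mathcal T_n$ that are relaxed solutions.

\smallskip\noindent
{\bf Running time.}
By Lemma~\ref{lem:cells}(i) there are $O(s^2\log^3n)$ cells at each time. A
profile is determined by an itinerary, two indices in $\{0,\dots,s+1\}$ and at
most two cells, so there are $s^{O(s)}\log^7n$ profiles at each time. A
configuration is therefore a list of $s^{O(s)}\log^7n$ integers between $0$ and
$n$, and $|\mathcal T_t|\le n^{s^{O(s)}\log^7n}$. Each member has at most
$s^{O(s)}n^2\log n$ extensions, and the time bound follows.

\smallskip\noindent
{\bf Correctness.}
Let $S^*$ be a relaxed solution. Obtain $S^*_t$ from it by deleting
$p_{t+1},\dots,p_n$ with their incident edges, and then the isolated copies of
the depot. Then $S^*_t$ is an extension of $S^*_{t-1}$, and $S^*_n=S^*$. We show
by induction that $\mathcal T_t$ contains some $S_t$ with the same configuration
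as $S^*_t$ and with
\begin{equation}\label{eq:ind}
\length(S_t)\le\length(S^*_t)+\frac{\sqrt2}{m}\sum_{pq\in S^*_t}\lambda(p,q),
\end{equation}
where the sum is again over edges that join two customers.

This is clear for $t=0$. For $t\ge1$, match the segments of $S_{t-1}$ one-to-one
with those of $S^*_{t-1}$ so that matched segments have the same profile. Extend
$S_{t-1}$ by imitating the step from $S^*_{t-1}$ to $S^*_t$: give $p_t$ the same
label, attach a depot where $S^*_t$ attaches a depot, and attach the matched
segment where $S^*_t$ attaches a segment. We check three things.
\begin{itemize}
\item \emph{The extension is allowed.} Whether a segment can be attached to $p_t$
depends only on the label of its end, and matched ends have equal labels.

\item \emph{It has the configuration of $S^*_t$.} The customer counts agree,
since $p_t$ gets the same label. Two corresponding ends of segments are now both
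$p_t$, or both depots, or two customers that shared a cell at time $t-1$. In all
cases their labels agree. In the last case they share a cell at time $t$ by
Lemma~\ref{lem:cells}(ii).

\item \emph{It satisfies (\ref{eq:ind}).} A new edge between $p_t$ and the depot
has the same length in both solutions. A new edge of $S^*_t$ between $p_t$ and a
customer $q$ is imitated by an edge between $p_t$ and some $q'\in\cell_t(q)$.
This edge is longer by at most $|q-q'|\le\sqrt2\,\lambda(q,p_t)/m$.
\end{itemize}
The member $S_t$ of $\mathcal T_t$ with this configuration is at least as short,
which completes the induction.

Now $S=S_n$ has the configuration of $S^*$. So all its segments are labelled
tours, and for each itinerary it has as many tours and as many customers as
$S^*$. Hence $S$ is a relaxed solution and $U(S)=U(S^*)$. Together with
(\ref{eq:ind}) this proves Lemma~\ref{lem:dp}.\qed

\smallskip\noindent
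{\bf Remark.}
We have assumed that lengths can be compared exactly. To avoid sums of square
roots, round each distance up to an integer in all comparisons. This adds $O(1)$
per edge to the estimates, which is $O(n)=O(\epsilon)\opt$ in total and is
absorbed by rescaling $\epsilon$.

\section{Proof of the Structure Theorem}\label{sec:structure}

Consider a tour of length $\ell$ in an optimal solution. Let $u$ be the smallest
number in $\{1,2,4,\dots\}$ with $su>\ell$. Then
$u\le\max(1,2\epsilon\ell)\le6n^2$ by (\ref{eq:scale}). Put a customer in group
$j$ if the distance travelled along the tour to reach it lies in $[ju,(j+1)u)$.
The nonempty groups, in order, are our runs. There are $r\le s$ of them.

Let $x$ be the first customer of the $i$-th run, and let $uz_i$ be a point of
$u\mathbb Z^2$ nearest to $x$. Since $|x|\le\ell<su$, we have
$z_i\in\{-s,\dots,s\}^2$. Every customer of the run is within distance $u$ of
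$x$, and so within $2u$ of $uz_i$. Thus $\tau=(u;z_1,\dots,z_r)$ is an itinerary,
and giving the $i$-th run the label $(\tau,i)$ yields a labelled tour.

Do this for every tour. All loads are at most $k$, so the result $S^*$ is a
relaxed solution. It has at most $n$ tours, so
$U(S^*)\le n+2\epsilon\opt\le3\epsilon\opt$ by (\ref{eq:scale}).\qed

\section{Proof of Theorem~\ref{thm:balance}}\label{sec:balance}

\begin{lemma}\label{lem:exchange}(Tail exchange)
Let $X$ and $Y$ be labelled tours on disjoint sets of customers, with the same
itinerary $\tau$ of scale $u$, and with loads $a>k>b$. In polynomial time we can
replace them by two labelled tours with itinerary $\tau$ on the same customers,
one of load exactly $k$, while adding at most $8u$ to the total length.
\end{lemma}

\begin{proof}
Write $X=o\,x_1\cdots x_a\,o$ and $Y=o\,y_1\cdots y_b\,o$. Call a pair $(i,j)$
\emph{aligned} if $x_i$ and $y_j$ have the same label. For an aligned pair let
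\[
X'=o\,x_1\cdots x_i\,y_{j+1}\cdots y_b\,o,\qquad
Y'=o\,y_1\cdots y_j\,x_{i+1}\cdots x_a\,o .
\]
The only change is that $x_i$ and $y_j$ have traded successors. Their labels are
equal, so $X'$ and $Y'$ are labelled tours with itinerary $\tau$. The two
customers lie in one disc of radius $2u$, so by the triangle inequality the
length grows by at most $2|x_i-y_j|\le8u$.

The load of $X'$ is $b+i-j$, and it remains to make this equal to $k$. The pair
$(1,1)$ is aligned. From any aligned pair other than $(a,b)$ we can step to
another one. If $x_i$ is not last in its run, increase $i$ by one. Otherwise, if
$y_j$ is not last in its run, increase $j$ by one. Otherwise increase both, which
moves both tours to the start of the next run. This walk ends at $(a,b)$. Along
it, $b+i-j$ goes from $b<k$ to $a>k$ and changes by at most one per step. So it
equals $k$ at some aligned pair.
\end{proof}

To prove Theorem~\ref{thm:balance}, treat each itinerary separately. Its tours
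have average load at most $k$. So if one of them has load above $k$, another has
load below $k$. Apply Lemma~\ref{lem:exchange} to these two, and set aside the
new tour of load exactly $k$. The remaining tours still have average load at most
$k$, so we can repeat until none is overloaded. Each exchange preserves the
number of tours and sets one aside. Hence an itinerary of scale $u$ incurs at
most $8u$ per tour, and the total increase is at most $8U(S)$.\qed

\section{Derandomization}\label{sec:derand}

The only random choice is the shift $\sigma$, which takes $L/2=O(ns)$ values. Run
Algorithm~\ref{alg:main} for each of them and return the shortest result. Its
length is at most the average, and so at most $(1+30\epsilon)\opt$. The running
time grows by a factor $O(ns)$. This completes the proof of
Theorem~\ref{thm:main}.

\appendix

\section{Technical Tools}\label{sec:tools}

\begin{proof}[Proof of Lemma~\ref{lem:shift}]
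For $0\le j<h$, let $I_j=1$ if $p$ and $q$ lie in different squares of side
$2^j$, and $I_j=0$ otherwise. Then $\lambda(p,q)=1+\sum_{j=0}^{h-1}2^jI_j$. The
straight line segment $pq$ crosses at most $2(|p-q|+1)$ of the lines $x=c$ and
$y=c$ with $c\in\mathbb Z$. Here $pq$ crosses $x=c$ if exactly one of $p,q$ has
$x<c$, and likewise for $y$. If $I_j=1$, one of these lines belongs to the grid
of squares of side $2^j$. Each line does so with probability $2^{-j}$, because
$\sigma$ is uniform modulo $2^j$. Therefore
$E[\lambda(p,q)]\le1+2h(|p-q|+1)\le3h(|p-q|+1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cells}]
(i) Exactly $h+1$ squares of side at least $1$ contain $p_t$. Every cell at time
$t$ is a part of the $m\times m$ subdivision of one of them.

(ii) Let $A$ be the square of side $\lambda(q,p_t)$ that contains $q$ and $p_t$.
Its customers are consecutive and $q$ comes before $p_t$, so $A$ contains
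$p_{t-1}$. Hence $\lambda(q,p_{t-1})\le\lambda(q,p_t)$, and
\[
q'\in\cell_{t-1}(q)\subseteq\cell_t(q)\subseteq A .
\]
It follows that $\lambda(q',p_t)\le\lambda(q,p_t)$, and by symmetry the two are
equal. The squares $\cell_t(q)$ and $\cell_t(q')$ thus have the same side. Both
contain $q'$, so they coincide.
\end{proof}

\end{document}
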